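\documentclass[a4paper,12pt]{article}
\usepackage[a4paper,left=2.5cm,right=2.5cm,top=2.5cm,bottom=3.0cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\algtext*{EndWhile}
\algtext*{EndIf}
\floatname{algorithm}{Procedure}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}{Observation}[section]

\newcommand{\Fill}{\texttt{\textup{Fill}}}
\newcommand{\Main}{\texttt{\textup{FourSquares}}}

\title{Distributed Searching of Partial Grids with Four Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A group of searchers is placed on one node of an unknown $n$-node subgraph of the
square grid and has to catch an invisible, arbitrarily fast intruder.
Dereniowski and Urba{\'n}ska proved that $O(\sqrt n)$ searchers can do this in a
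connected and monotone way, with no initial knowledge of the network.
We give a short, self-contained proof of their theorem.
Our algorithm cuts a square into quarters, repeatedly enlarges the quarter responsible
for the most guards, and after a while continues with only one of the four.
The analysis rests on one fact: while the quarters are being enlarged, the total number
of guards assigned to the three lighter ones never increases.
The algorithm uses at most $134\lceil\sqrt n\,\rceil+3$ searchers and never has to
guess $n$.
\end{abstract}

\noindent\textbf{keywords:} connected search, distributed searching, monotone strategy,
on-line exploration, partial grid

\section{Introduction}

Suppose that several robots enter a building for which they have no floor plan, and
that somebody is hiding inside. The robots cannot see this intruder and know no limit
on its speed. To be sure of finding it, they have to enlarge a secured region while
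guarding every passage that leads out of it. In the language of graphs the robots are
called \emph{searchers}, and the question is how many of them are needed. The answer
depends on what they know at the start.

\medskip\noindent\textbf{Off-line searching}.
With a map in hand, the searchers can plan to keep their guards on small separators.
This version goes back to Parsons~\cite{Parsons}, and the number of searchers it
requires is closely tied to pathwidth; see~\cite{FT} for an overview.

\medskip\noindent\textbf{Distributed searching}.
Without a map, the searchers learn about a passage only when they reach it. If the
secured region has to stay connected and may never shrink, then they may have to guard
a bad cut long after discovering that it is bad. Dereniowski and Urba{\'n}ska showed
that for subgraphs of the square grid $O(\sqrt n)$ searchers are nevertheless enough
\cite[Theorem~6.1]{DU}. The purpose of this work is to give a simpler proof of that
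theorem, in the same model.

\subsection{Related work}

\noindent\textbf{Off-line problems}.
Connected strategies are studied in~\cite{BFFFNST}. Ellis, Sudborough and
Turner~\cite{EST} related searching to node orderings in which every prefix has a small
border, and Lemma~\ref{lem:strategy} below is an on-line form of the easy direction of
that relation. The full $\sqrt n\times\sqrt n$ grid needs $\Omega(\sqrt n)$ searchers
even when it is known in advance~\cite{EW}, so the order of the bound that we prove is
optimal.

\medskip\noindent\textbf{Distributed searching}.
In general networks, a monotone distributed algorithm can be forced to use
$\Omega(n/\log n)$ times the off-line optimum~\cite{INS}. Borowiecki, Dereniowski and
Kuszner~\cite{BDK} gave a greedy algorithm for networks with a sense of direction. It
clears a partial grid lying in a strip with a number of searchers linear in the width
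of the strip.

The proof in~\cite{DU} is the only one of the $O(\sqrt n)$ bound that we know. (That
work was later published as~\cite{DO}; our references are to the preprint.) It has
three layers. Rectangles are cleared by the algorithm of~\cite{BDK}. For known $n$, an
unbounded collection of checkpoints on a fixed mesh is expanded, split and merged, and
seven lemmas follow their weights across phases by means of active intervals,
bottlenecks and a predecessor relation. Finally, the search is restarted with doubling
guesses of $n$.

\medskip\noindent\textbf{What is borrowed and what is new}.
We take from~\cite{DU} the use of a leader and three ideas: to grow rectangular regions
one layer at a time, to grow the heaviest one first, and to charge the waiting guards
to the nodes swept meanwhile. The new point is that it suffices to compare \emph{four}
regions at a time, for a limited number of steps, and then to forget three of them.
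The guards of the forgotten regions are paid for at once, so no history has to be
tracked, and Lemma~\ref{lem:round} takes the place of the analysis of checkpoints.
The number of steps is read off from the part of the network seen so far, which removes
the restarts. In place of~\cite{BDK} we use a short recursion on quarters, in the manner
of George's nested dissection~\cite{George}. None of the cited results is used in the
proof.

\subsection{Outline of this work}

Section~\ref{sec:def} states the problem and reduces it to choosing the order in which
nodes are visited. Section~\ref{sec:alg} gives the algorithm.
Section~\ref{sec:analysis} analyzes it and ends with the main result,
Theorem~\ref{thm:main}. Section~\ref{sec:conclusions} comments on higher dimensions and
on open problems.

\section{Definitions and terminology}\label{sec:def}

A \emph{partial grid} is a finite connected graph $G=(V,E)$ with $V\subseteq\mathbb Z^2$
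in which the endpoints of every edge are at distance one. Nodes at distance one need
not be adjacent. We write $n=|V|$, and $G[S]$ for the subgraph induced by $S$.

\subsection{Problem statement}

We use the model of~\cite{DU}. The searchers begin on an arbitrary node $h$, the
\emph{homebase}, with every edge \emph{contaminated}. In a \emph{move}, one searcher
slides along an edge and makes it \emph{clean}. A clean edge is \emph{recontaminated}
if it shares an unoccupied endpoint with a contaminated edge. A strategy has to end
with all edges clean. It is \emph{monotone} if it causes no recontamination, and
\emph{connected} if the clean edges always form a connected subgraph.

The searchers know neither $G$ nor $n$. They have distinct identifiers and memory
polynomial in $n$, and they can communicate only when they share a node. Nodes carry no
names, but a searcher sees which of the four directions have an edge at its current
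node. It can therefore keep track of its coordinates relative to $h$. Searchers are
drawn from the homebase as needed, and we count those that are ever used.

\medskip
It is convenient to speak about nodes only. An \emph{exploration} maintains a set $S$ of
\emph{visited} nodes, initially $\{h\}$. A node outside $S$ is \emph{available} if it
has a neighbor in $S$, and to \emph{visit} an available node means to add it to $S$.
The \emph{border} $\delta(S)$ consists of the visited nodes that have an unvisited
neighbor. The remaining visited nodes are \emph{finished}; they stay finished forever.
The exploration ends when $\delta(S)=\emptyset$, that is, when $S=V$. It is
\emph{on-line} if each choice depends only on the nodes visited so far and the edges
incident to them.

\begin{lemma}\label{lem:strategy}
An on-line exploration in which $|\delta(S)|\le b$ always holds can be carried out as a
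connected and monotone distributed strategy with at most $b+2$ searchers. The searchers
need not know $b$.
\end{lemma}

\begin{proof}
The searcher with the least identifier is the \emph{leader}. It keeps the map and the
positions of the others and simulates the exploration. The others move only when the
leader meets them and tells them to. Between visits, the clean edges are exactly those
of $G[S]$, and each border node holds a \emph{guard} other than the leader. Initially
one searcher guards $h$.

To visit a node $u$ with a neighbor $v\in S$, the leader fetches a searcher that is not
a guard and walks with it to $v$, all within $G[S]$. That searcher slides to $u$ and
stays there as a guard. The leader follows, and then traverses each remaining edge
between $u$ and $S$ there and back. After this, the guards of finished nodes are
released.

During the visit, a node incident to both a clean and a contaminated edge belongs to
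$\delta(S)\cup\{u\}$ and is occupied, so the strategy is monotone. It is connected
because every searcher has walked from $h$ along edges that remain clean. The leader
takes an unused searcher only when all the others in use are guards, so at most $b+1$
searchers are used besides the leader.
\end{proof}

\subsection{Partial grid notation}

A \emph{square of side} $d\ge0$ is a set $Q=\{x,\dots,x+d\}\times\{y,\dots,y+d\}$ of
lattice points, which need not be nodes of $G$. Its \emph{rim} consists of its points
that are at distance one from a lattice point outside $Q$. The rim has $4d$ points if
$d\ge1$, and one point if $d=0$.

The \emph{quarters} of $Q$ are the four squares of side $\lfloor d/2\rfloor$ placed in
its corners. They cover $Q$ and may overlap; for $d=0$ they all equal $Q$. For $d\ge1$
their rims have at most $8d$ points in total. By $Q^+$ we denote the square of side
$d+2$ with the same center as $Q$. Note that $Q$ is disjoint from the rim of $Q^+$.

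\section{The algorithm}\label{sec:alg}

By Lemma~\ref{lem:strategy}, it is enough to describe an on-line exploration. In both
procedures below the set $S$ is global, and ties are broken by any fixed rule.

\subsection{Procedure \Fill}

The first procedure explores as far as possible without leaving a given square. It works
on one quarter at a time, and it may return to the same quarter many times.

\begin{algorithm}[H]
\caption{$\Fill(Q)$}
\begin{algorithmic}
\While{$Q$ contains an available node $u$}
  \If{$Q=\{u\}$}
    \State Visit $u$.
  \Else
    \State Call $\Fill(Q')$ for a quarter $Q'$ of $Q$ that contains $u$.
  \EndIf
\EndWhile
\end{algorithmic}
\end{algorithm}

\subsection{Procedure \Main}

The main procedure works in \emph{rounds}, which are the iterations of its outer loop.
A round starts with a square $Q$ and a set $P\subseteq Q$ of border nodes, and it splits
$P$ into four \emph{piles}, one for each quarter. It then performs \emph{steps}, the
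iterations of the inner loop, each of which pushes a largest pile one layer outwards.
When the number of steps reaches $\sqrt{|S|}$, a largest pile is passed to the next
round and the other three are dropped.

\begin{algorithm}[H]
\caption{$\Main$}
\begin{algorithmic}
\State $S\gets\{h\}$, \ $P\gets\{h\}$, \ $Q\gets\{h\}$
\While{$\delta(S)\ne\emptyset$}
  \If{$P=\emptyset$}
    \State Choose $v\in\delta(S)$ and set $P\gets\{v\}$, \ $Q\gets\{v\}$.
  \EndIf
  \State Let $Q_1,\dots,Q_4$ be the quarters of $Q$.
  \State Partition $P$ into possibly empty sets $P_1,\dots,P_4$ with $P_i\subseteq Q_i$.
  \State $k\gets0$
  \Repeat
    \State Choose $j$ with $|P_j|$ largest and set $Q_j\gets Q_j^+$.
    \State Call $\Fill(Q_j)$ and replace $P_j$ by the set of nodes visited in this call.
    \State Remove all finished nodes from $P_1,\dots,P_4$.
    \State $k\gets k+1$
  \Until{$k^2\ge|S|$}
  \State Choose $j$ with $|P_j|$ largest and set $P\gets P_j$, \ $Q\gets Q_j$.
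\EndWhile
\end{algorithmic}
\end{algorithm}

Between steps, the piles are disjoint sets of border nodes and $P_i\subseteq Q_i$ for
each $i$. A border node that lies in no pile is called \emph{parked}; between rounds,
$P$ counts as the only pile. A parked node keeps its guard, but the procedure takes no
further notice of it, unless it is later chosen as $v$.

\section{Analysis of the algorithm}\label{sec:analysis}

\subsection{How many guards does one step need?}

\begin{lemma}\label{lem:fill}
Let $Q$ be a square of side $d$. For any current set $S$, the call $\Fill(Q)$
terminates and visits only nodes of $Q$. Moreover:
\begin{enumerate}
\item[(a)] when it ends, every border node in $Q$ lies on the rim of $Q$;
\item[(b)] at every moment, at most $16d+1$ of the nodes it has visited are border
nodes.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being clear. Let $d\ge1$. Each recursive call
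stays in $Q'\subseteq Q$ and leaves no available node in $Q'$, so it visits $u$. Since
$G$ is finite, the loop ends. At that point a border node has an available neighbor,
and this neighbor is outside $Q$. This gives~(a).

By (a) for the quarters, a node visited in a completed recursive call is either finished
or on the rim of a quarter. Hence all completed calls together contribute at most $8d$
border nodes. By induction, the call in progress contributes at most
$16\lfloor d/2\rfloor+1\le8d+1$. This gives~(b).
\end{proof}

Before a step, the chosen pile lies in $Q_j$ and so avoids the rim of $Q_j^+$. Thus
part~(a) yields the following.

\begin{observation}\label{obs:step}
A step finishes every node of the chosen pile. The pile that replaces it lies on the rim
of the filled square and contains all newly visited border nodes. The other three piles
lose only finished nodes and gain none. In particular, no node becomes parked during a
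step.\qed
\end{observation}

For the rest of this section let $K=\lceil\sqrt n\,\rceil$.

\begin{lemma}\label{lem:size}
Every square used by $\Main$ has side at most $4K$, and between steps every pile has at
most $16K$ nodes.
\end{lemma}

\begin{proof}
A round has at most $K$ steps, because $K^2\ge n\ge|S|$. If $Q$ has side at most $4K$,
then its quarters start with side at most $2K$, and each gains at most $2K$ during the
round. The first claim follows by induction on the rounds. For the second, every pile is
contained in a one-point set or in the rim of one of these squares.
\end{proof}

\subsection{Single round analysis --- the lighter piles are paid for}

The next lemma is the core of the proof.

\begin{lemma}\label{lem:round}
Let $f$ and $f'$ be the numbers of finished nodes before and after a round. Then $f'>f$,
and at most $6(\sqrt{f'}-\sqrt f\,)$ nodes become parked in this round.
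\end{lemma}

\begin{proof}
The first step chooses a nonempty pile and finishes its nodes, so $f'>f$.

Let $r$ be the total size of the three smallest piles. \emph{A step cannot increase
$r$.} Indeed, the three piles that are not chosen have total size $r$ before the step,
and they do not grow. Whatever the size of the new fourth pile, the three smallest piles
after the step have total size at most that of these three.

Let $r^*$ be the value of $r$ after the last step. By Observation~\ref{obs:step}, this
is the number of nodes that become parked in the round. In every step the chosen pile is
a largest one, so it has at least $r/3\ge r^*/3$ nodes. These are border nodes before
the step and finished nodes after it. If the round has $k$ steps, it follows that
$f'-f\ge kr^*/3$. The stopping rule gives $k^2\ge|S|\ge f'$, and therefore
\[
r^*\le\frac{3(f'-f)}{\sqrt{f'}}
   =3\bigl(\sqrt{f'}-\sqrt f\,\bigr)\,\frac{\sqrt{f'}+\sqrt f}{\sqrt{f'}}
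   \le6\bigl(\sqrt{f'}-\sqrt f\,\bigr).\qedhere
\]
\end{proof}

\subsection{The total number of searchers}

\begin{theorem}\label{thm:main}
There is a deterministic distributed algorithm that, given no information about the
network, clears every $n$-node partial grid from every homebase in a connected and
monotone way with at most $134\lceil\sqrt n\,\rceil+3=O(\sqrt n)$ searchers.
\end{theorem}

\begin{proof}
Procedure $\Main$ refers only to the visited nodes and their incident edges, and it
needs polynomial memory. By Lemma~\ref{lem:round}, every round finishes a new node, so
the procedure terminates, and it does so with $\delta(S)=\emptyset$. It is thus an
on-line exploration.

No node is parked initially. The bounds of Lemma~\ref{lem:round} telescope over the
rounds, so at most $6\sqrt n\le6K$ nodes are ever parked. Now consider any moment of any
step. Each border node is of one of three kinds:
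\begin{itemize}
\item it was parked when the step began, which accounts for at most $6K$ nodes;
\item it was in one of the four piles when the step began, which accounts for at most
$64K$ nodes by Lemma~\ref{lem:size};
\item it was visited in this step, which accounts for at most $64K+1$ nodes by
Lemmas~\ref{lem:fill}(b) and~\ref{lem:size}.
\end{itemize}
Hence $|\delta(S)|\le134K+1$ at all times, and Lemma~\ref{lem:strategy} completes the
proof.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

\subsection{Higher dimensions}

The proof does not use planarity, and it carries over to connected subgraphs of
$\mathbb Z^D$ for any fixed $D\ge2$. Replace squares by cubes and the four piles by
$2^D$ piles, end a round when $k^D\ge|S|$, and put $K=\lceil n^{1/D}\rceil$. The cubes
again have side at most $4K$, so the piles and the calls to $\Fill$ contribute
$O(K^{D-1})$ border nodes. As in Lemma~\ref{lem:round}, a round parks at most
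\[
(2^D-1)\,\frac{f'-f}{(f')^{1/D}}\le2(2^D-1)\bigl((f')^{1-1/D}-f^{1-1/D}\bigr)
\]
nodes, where the inequality holds by concavity. In total $O(n^{1-1/D})$ searchers are
used.

\subsection{Open problems}

We made no attempt to optimize the constant in Theorem~\ref{thm:main}. When $n$ is
known, the algorithm of~\cite{DU} achieves the smaller bound $46\sqrt n+4$, which the
doubling argument there multiplies by about $4.8$ for unknown $n$. It would be
interesting to determine the best constant, and whether it depends on knowing $n$.

Our algorithm also relies on coordinates, both to cut a square and to enlarge it. We do
not know whether $O(\sqrt n)$ searchers suffice when the edge labels do not reveal
directions.

\end{document}
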